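\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=22mm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\ma}{\mathcal}
\newcommand{\mr}{\mathscr}
\newcommand{\ep}{\epsilon}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{A short proof of the logarithmic lower bound for sparse hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f_r(n,v,e)$ be the largest size of an $r$-uniform hypergraph on $n$ vertices in which every $e$ edges span more than $v$ vertices. Shangguan and Tamo deduced from a theorem of Duke, Lefmann and R\"odl that
$$f_r(n,v,e)=\Omega\big(n^{\frac{er-v}{e-1}}(\log n)^{\frac{1}{e-1}}\big)$$
when $\gcd(e-1,er-v)=1$. Their hypergraph also satisfies the corresponding sparsity condition on $i$ edges for each $2\le i\le e$. We give a short proof of their full theorem from first principles, assuming only that $e-1\nmid er-v$. It consists of one application of the deletion method and one induction on the number of vertices, and the only probabilistic tool is linearity of expectation.
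\end{abstract}

\section{Introduction}

\noindent For many Tur\'an-type problems, the lower bound given by the deletion method can be improved by a power of $\log n$. The deletion argument takes a few lines, while the improvement usually rests on the analysis of a random process. This paper shows that for the sparse hypergraph problem of Brown, Erd\H{o}s and S\'os \cite{BES}, a short induction is enough.

We first fix the notation. A hypergraph is identified with its set of edges, and it is an {\it $r$-graph} if all edges have size $r$. A family of edges {\it spans} the vertices in its union. An $r$-graph is {\it $\mr{G}_r(v,e)$-free} if every $e$ distinct edges span more than $v$ vertices, and $f_r(n,v,e)$ is the largest size of such an $r$-graph on $[n]=\{1,\ldots,n\}$. Logarithms are natural. In asymptotic statements $n\to\infty$, and implied constants may depend on the fixed parameters.

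The basic estimate, proved in \cite{BES}, is
$$\Omega\big(n^{\frac{er-v}{e-1}}\big)=f_r(n,v,e)=O\big(n^{\lceil\frac{er-v}{e-1}\rceil}\big).$$
It settles the order of magnitude when $\frac{er-v}{e-1}$ is an integer. In the other cases the lower bound has been raised by a power of $n$ for special parameters (see, e.g. \cite{RS,AS,KSW}). Shangguan and Tamo \cite[Theorem 3]{ST} obtained a logarithmic gain for a wide range of parameters, by proving the theorem below under the assumption $\gcd(e-1,er-v)=1$.

\begin{theorem}\label{main}
Fix integers $r\ge3$, $e\ge3$ and $v\ge r+1$ with $e-1\nmid er-v$. For all large $n$, some $r$-graph on $n$ vertices has
$$\Omega\big(n^{\frac{er-v}{e-1}}(\log n)^{\frac{1}{e-1}}\big)$$
edges and is $\mr{G}_r\big(ir-\lceil\frac{(i-1)(er-v)}{e-1}\rceil,i\big)$-free for all $2\le i\le e$ at once. The case $i=e$ gives the same lower bound for $f_r(n,v,e)$.
\end{theorem}

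Since $e-1\ge2$, coprimality implies $e-1\nmid er-v$, so Theorem \ref{main} contains their result. They asked whether coprimality is needed. For $f_r(n,v,e)$ itself, the bound in the wider range already follows by taking a largest color class in the colorings of Bennett, Delcourt, Li and Postle \cite{BDLP}, which rely on the forbidden submatching method. Our contribution is the proof.

The argument in \cite{ST} starts from a slightly too dense random $r$-graph. After some deletions, the forbidden configurations form a linear auxiliary hypergraph, and the logarithm is supplied by the independence bound of Duke, Lefmann and R\"odl \cite{DLR}. That bound is obtained, through a second round of sampling and deletion, from the theorem of Ajtai, Koml\'os, Pintz, Spencer and Szemer\'edi \cite{AKPSS}, whose original proof is a nibble. Simpler substitutes for the nibble are now available. Verstra\"ete and Wilson \cite{VW} study a random independent set weighted according to all of its shadows. Dhawan \cite{Dh} analyzes a sequential process with thresholds and equalizing coin flips, and Dhawan, Li, Methuku, Vo and Yuan \cite{DLMVY} analyze a simpler process by second moments. The work closest to ours is that of Yu and Zhang \cite{YZ}, who compare a sequential process with a modified one for each target vertex, and follow an auxiliary product for each edge ending at the target.

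We keep the random $r$-graph and the auxiliary hypergraph from \cite{ST}, and simplify both halves of the argument.
\begin{itemize}
\item The independence bound (Lemma \ref{ind}) is proved by putting one arbitrary vertex into or out of the independent set and comparing a potential term by term. There is no process to follow, no truncation of weights and no change of measure. Each step only uses $\log(1+t)\le t$ and the monotonicity of the logarithm.
\item A single deletion rule makes the auxiliary hypergraph triangle-free, by submodularity. This replaces the count of overlapping pairs of configurations in \cite{ST} and the second sampling in \cite{DLR}, and it makes no use of coprimality. As the independence bound is linear in the numbers of vertices and edges, we can then take its expectation, so no tail inequality or degree bound is needed.
\end{itemize}

Section \ref{proof} contains the whole proof of Theorem \ref{main} and uses no outside result. Section \ref{applications} records what the weaker hypothesis gives in the applications of \cite{ST}.

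\section{Proof of the main result}\label{proof}

\noindent Let $\ma{U}$ be a hypergraph, not necessarily uniform. A set of vertices is {\it independent} if it contains no edge, and $\alpha(\ma{U})$ is the largest size of such a set. A {\it triangle} consists of three distinct edges $A,B,C$ and three distinct vertices, one from each of $A\cap B$, $A\cap C$ and $B\cap C$. The deletion method gives $\alpha(\ma{U})\ge p|V|-\sum_{A\in\ma{U}}p^{|A|}$, where $V$ is the vertex set. Without triangles the loss can be divided by $\log(1/p)$, at the price of a factor $2$.

\begin{lemma}\label{ind}
Let $\ma{U}$ be a triangle-free hypergraph on a finite set $V$, all of whose edges have size at least two. Then for every $0<p<1$,
$$2\alpha(\ma{U})\ \ge\ p|V|-\frac{1}{\log(1/p)}\sum_{A\in\ma{U}}p^{|A|}.$$
\end{lemma}

The inequality itself is not new: it follows by summing \cite[Theorem 1.1]{YZ} over the vertices. We prove it directly, by an induction in the spirit of Shearer \cite{Sh}. The idea of preserving vertex weights on average, while measuring their entropy and their products over edges, goes back to Johansson (see \cite[Chapter 13]{MR}, and \cite{FM,Dh} for hypergraphs). The one-vertex reweighting is that of Martinsson and Steiner \cite{MS}, in the hypergraph form of \cite{DLMVY,YZ}, where surviving weights never decrease. Related entropy estimates and potentials appear in \cite{KLW,PQX,OAI,DDMNS}.

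\begin{proof}
Put $L=2\log(1/p)$. For weights $w:V\to[p,\infty)$, write $w_A=\prod_{y\in A}w_y$ and
$$\Phi=\sum_{y\in V}w_y\log\frac{1}{w_y}-\sum_{A\in\ma{U}}w_A.$$
We show by induction on $|V|$ that $\Phi\le L\alpha(\ma{U})$ for all such $\ma{U}$ and $w$. The lemma is the case $w\equiv p$.

If $V=\emptyset$, both sides vanish. Otherwise pick any $x\in V$ and set
$$t=w_x,\qquad \theta=\frac{t}{1+t},\qquad N=\{y:\{x,y\}\in\ma{U}\}.$$
Note that $(1-\theta)(1+t)=1$. Define two smaller weighted hypergraphs.
\begin{itemize}
\item ({\it Reject $x$.}) $\ma{U}_0$ has vertex set $V\setminus\{x\}$, and its edges are those of $\ma{U}$ that avoid $x$. The weights on $N$ are multiplied by $1+t$, and the others are unchanged.
\item ({\it Accept $x$.}) $\ma{U}_1$ has vertex set $V\setminus(N\cup\{x\})$, and its edges are the sets $A\setminus\{x\}$ with $A\in\ma{U}$ and $A\cap N=\emptyset$. The weights are unchanged.
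\end{itemize}
Both are triangle-free, because a triangle in either lifts to one in $\ma{U}$. Their weights are at least $p$, and their edges have size at least two, because every edge $\{x,y\}$ meets $N$. An independent set of $\ma{U}_0$ is independent in $\ma{U}$, and so is an independent set of $\ma{U}_1$ together with $x$. Let $\Phi_0,\Phi_1$ be the two potentials and $\Phi'=(1-\theta)\Phi_0+\theta\Phi_1$. By induction,
\begin{equation}\label{step}
\Phi'\le(1-\theta)L\alpha(\ma{U})+\theta L\big(\alpha(\ma{U})-1\big)=L\alpha(\ma{U})-L\theta.
\end{equation}

Now compare $\Phi$ with $\Phi'$ term by term.
\begin{itemize}
\item[(i)] A vertex outside $N\cup\{x\}$ contributes equally to both.

\item[(ii)] A vertex $y\in N$ and the edge $\{x,y\}$ together contribute $w_y\log\frac1{w_y}-tw_y$ to $\Phi$. They contribute $w_y\log\frac1{w_y}-w_y\log(1+t)$ to $\Phi'$, which is at least as much.

\item[(iii)] Any other edge $A$ subtracts $w_A$ from $\Phi$, and at most $w_A$ from $\Phi'$. Indeed, if $x\in A$, it subtracts at most $\theta w_A/t\le w_A$. If $A$ avoids $N\cup\{x\}$, it subtracts $(1-\theta)w_A+\theta w_A=w_A$. In the remaining case $x\notin A$ and $A$ meets $N$. Then $|A\cap N|=1$, as distinct $y,z\in A\cap N$ would give the triangle $\{x,y\},\{x,z\},A$. Hence $A$ subtracts $(1-\theta)(1+t)w_A=w_A$. (If two edges of $\ma{U}$ give the same edge of $\ma{U}_1$, we have only overestimated the amount subtracted.)
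\end{itemize}
Only the term of the vertex $x$ is left, so $\Phi\le\Phi'+t\log(1/t)$. Finally, $t\log(1/t)\le L\theta$: for $t\ge1$ the left side is at most $0$, and for $p\le t<1$ we have $t\le2\theta$ and $\log(1/t)\le\log(1/p)$. Together with \eqref{step}, this gives $\Phi\le L\alpha(\ma{U})$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
Put $\beta=\frac{er-v}{e-1}$ and $\gamma=r-\beta=\frac{v-r}{e-1}$. Then $\gamma\ge\frac1{e-1}$, and $\gamma$ is not an integer. Define the {\it surplus} of a nonempty family $\ma{F}$ of $r$-sets by
$$s(\ma{F})=\Big|\bigcup\ma{F}\Big|-r-\gamma(|\ma{F}|-1).$$
Since $ir-\lceil(i-1)\beta\rceil=\lfloor r+\gamma(i-1)\rfloor$, we are looking for a large $r$-graph in which every subfamily of size between $2$ and $e$ has positive surplus.

\medskip
\noindent{\it Deletion.} Let $\ep=\frac{1}{3e^2}$, and let $\ma{H}_0$ contain each $r$-subset of $[n]$ independently with probability $n^{\ep-\gamma}<1$. Thus $\E|\ma{H}_0|=\Theta(n^{\beta+\ep})$. A family of size $i$ and surplus $\sigma$ spans $r+\gamma(i-1)+\sigma$ vertices. For $i\le3e$, the expected number of such families in $\ma{H}_0$ is therefore
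\begin{equation}\label{count}
O\big(n^{r+\gamma(i-1)+\sigma}\cdot n^{(\ep-\gamma)i}\big)=O\big(n^{\beta+\sigma+i\ep}\big),
\end{equation}
and there are $O(1)$ possible pairs $(i,\sigma)$. Obtain $\ma{H}_1$ by deleting one member of every subfamily of $\ma{H}_0$ that has size at most $3e$ and negative surplus. A negative surplus is at most $-\frac1{e-1}$, while $i\ep\le\frac1e$. So by \eqref{count} the expected number of deletions is $o(n^\beta)$, and
\begin{equation}\label{size}
\E|\ma{H}_1|=\Omega(n^{\beta+\ep}).
\end{equation}

\noindent{\it The auxiliary hypergraph.} Call a nonempty subfamily of $\ma{H}_1$ {\it tight} if its surplus is zero. We use the standard uncrossing argument for submodular functions. Suppose that $\ma{A}\cap\ma{B}\neq\emptyset$. A vertex spanned by $\ma{A}\cap\ma{B}$ is spanned by both $\ma{A}$ and $\ma{B}$, so
$$s(\ma{A}\cup\ma{B})+s(\ma{A}\cap\ma{B})\le s(\ma{A})+s(\ma{B}).$$
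No subfamily of $\ma{H}_1$ of size at most $3e$ has negative surplus. Hence:
\begin{itemize}
\item[$(*)$] if $\ma{A},\ma{B}$ are tight, $\ma{A}\cap\ma{B}\ne\emptyset$ and $|\ma{A}\cup\ma{B}|\le3e$, then $\ma{A}\cup\ma{B}$ and $\ma{A}\cap\ma{B}$ are tight.
\end{itemize}

Let $\ma{U}$ have vertex set $\ma{H}_1$, and let its edges be the inclusion-minimal ones among the tight families of size between $2$ and $e$. An independent set of $\ma{U}$ contains no tight family of such a size, so it is an $r$-graph with all the required freeness properties.

Two distinct edges of $\ma{U}$ share at most one member, since otherwise their intersection would contradict minimality, by $(*)$. Suppose that $\ma{A},\ma{B},\ma{C}$ form a triangle in $\ma{U}$. Then $\ma{A}\cap\ma{C}$ and $\ma{B}\cap\ma{C}$ are distinct singletons, so $(\ma{A}\cup\ma{B})\cap\ma{C}$ has exactly two members. Applying $(*)$ twice shows that this pair is tight, that is, it spans exactly $r+\gamma$ vertices. This is impossible because $\gamma$ is not an integer. Thus $\ma{U}$ is triangle-free.

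\medskip
\noindent{\it The independent set.} Let $\lambda=(c\log n)^{\frac1{e-1}}$ and $p=\lambda n^{-\ep}$, with a constant $c>0$ chosen below. For large $n$ we have $\lambda\ge1$ and $\log(1/p)\ge\frac\ep2\log n$. By \eqref{count} with $\sigma=0$,
$$\E\sum_{\ma{A}\in\ma{U}}p^{|\ma{A}|}=O\Big(\sum_{i=2}^e p^in^{\beta+i\ep}\Big)=O(\lambda^en^\beta).$$
Apply Lemma \ref{ind} to $\ma{U}$, take expectations, and use \eqref{size}. With constants $a,b>0$ depending only on $r,e,v$, we get
$$\E\,\alpha(\ma{U})\ \ge\ a\lambda n^\beta-\frac{b\lambda^en^\beta}{\log n}\ =\ (a-bc)\lambda n^\beta.$$
Take $c=\frac{a}{2b}$. For some outcome of $\ma{H}_0$, the hypergraph $\ma{U}$ then has an independent set of size at least $\frac a2\lambda n^\beta=\Omega\big(n^\beta(\log n)^{\frac1{e-1}}\big)$, as required.
\end{proof}

\section{Applications to extremal problems and coding theory}\label{applications}

\noindent In the applications of \cite{ST} to Berge cycles and Locally Recoverable Codes, coprimality holds automatically, and the statements are unchanged. In the other three it can be weakened, by the same deductions as in \cite{ST}.

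\subsection{$\mr{H}_r(q,e)$-free $r$-graphs and Combinatorial Batch Codes}

\noindent An $r$-graph is {\it $\mr{H}_r(q,e)$-free} if, for each $1\le i\le e$, every $i$ of its edges span at least $i-q$ vertices. For $q=0$ such an $r$-graph is a uniform Combinatorial Batch Code. Its edges are data items, each stored on $r$ of $n$ servers, and by Hall's theorem any $e$ items can be read from distinct servers.

\begin{proposition}
Fix integers $r,q,e$ with $r\ge3$ and $3\le q+r\le e-2$. Then there is an $\mr{H}_r(q,e)$-free $r$-graph on $n$ vertices with $\Omega\big(n^{r-1+\frac{r+q}{e-1}}(\log n)^{\frac1{e-1}}\big)$ edges.
\end{proposition}

\begin{proof}
Take $v=e-q-1\ge r+1$. Then $\frac{er-v}{e-1}=r-1+\frac{r+q}{e-1}$ is not an integer, so Theorem \ref{main} applies. For $2\le i\le e$, any $i$ edges of the resulting $r$-graph span more than $r+(i-1)\big(1-\frac{r+q}{e-1}\big)\ge i-q-1$ vertices. The condition for $i=1$ holds because $r\ge1-q$.
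\end{proof}

\subsection{Parent-Identifying Set Systems}

\noindent An $r$-graph is a {\it $t$-Parent-Identifying Set System} if, whenever an $r$-set can be covered by at most $t$ edges, some edge belongs to all such covers.

\begin{proposition}
Fix integers $t\ge2$ and $r\ge3$, and suppose that $u=\lfloor t^2/4\rfloor+t$ does not divide $r$. Then there is an $r$-uniform $t$-Parent-Identifying Set System on $n$ vertices with $\Omega\big(n^{r/u}(\log n)^{1/u}\big)$ edges.
\end{proposition}

\begin{proof}
It is shown in \cite[Section 4.1]{ST} that every $\mr{G}_r(ur,u+1)$-free $r$-graph with at least $u+1$ edges is such a system. Apply Theorem \ref{main} with $e=u+1$ and $v=ur$, for which $er-v=r$.
\end{proof}

{\small
\begin{thebibliography}{99}

\bibitem{AKPSS} M. Ajtai, J. Koml\'os, J. Pintz, J. Spencer, and E. Szemer\'edi. Extremal uncrowded hypergraphs. {\it J. Combin. Theory Ser. A}, 32:321--335, 1982.

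\bibitem{AS} N. Alon and A. Shapira. On an extremal hypergraph problem of Brown, Erd\H{o}s and S\'os. {\it Combinatorica}, 26:627--645, 2006.

\bibitem{BDLP} P. Bennett, M. Delcourt, L. Li, and L. Postle. On generalized Ramsey numbers in the non-integral regime. arXiv:2212.10542, 2022.

\bibitem{BES} W. G. Brown, P. Erd\H{o}s, and V. T. S\'os. Some extremal problems on $r$-graphs. In {\it New Directions in the Theory of Graphs}, pages 53--63. Academic Press, 1973.

\bibitem{DDMNS} E. Davies, A. Dhawan, A. Methuku, H. Nguyen, and J. Seo. Fractional colorings of $K_r$-free graphs with local demands. arXiv:2611.04297, 2026.

\bibitem{Dh} A. Dhawan. Fractional coloring via entropy. arXiv:2603.17730, 2026.

\bibitem{DLMVY} A. Dhawan, L. Li, A. Methuku, M.-Q. Vo, and K. Yuan. Random independent sets in uncrowded hypergraphs. arXiv:2610.08707, 2026.

\bibitem{DLR} R. A. Duke, H. Lefmann, and V. R\"odl. On uncrowded hypergraphs. {\it Random Structures Algorithms}, 6:209--212, 1995.

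\bibitem{FM} A. Frieze and D. Mubayi. Coloring simple hypergraphs. {\it J. Combin. Theory Ser. B}, 103:767--794, 2013.

\bibitem{KSW} X. Kong, C. Shangguan, and X. Wang. A near-quadratic lower bound for the Brown--Erd\H{o}s--S\'os $(9,6)$-problem. arXiv:2611.05261, 2026.

\bibitem{KLW} P. Kuang, J. Lin, and Y. Wang. Dense induced bipartite subgraphs under local sparsity. arXiv:2611.26277, 2026.

\bibitem{MS} A. Martinsson and R. Steiner. Random independent sets in triangle-free graphs. {\it Forum Math. Sigma}, 13:e156, 2025.

\bibitem{MR} M. Molloy and B. Reed. {\it Graph Colouring and the Probabilistic Method}. Springer, 2002.

\bibitem{OAI} OpenAI. A logarithmic independence bound for clique-free graphs. Preprint, github.com/openai/math, 2026.

\bibitem{PQX} T. Pham, Le Quang-Ham, and B. Xue. General-position sets and linear hypergraphs. arXiv:2610.34254, 2026.

\bibitem{RS} I. Z. Ruzsa and E. Szemer\'edi. Triple systems with no six points carrying three triangles. In {\it Combinatorics (Keszthely, 1976), Vol. II}, pages 939--945. North-Holland, 1978.

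\bibitem{ST} C. Shangguan and I. Tamo. Sparse hypergraphs with applications to coding theory. {\it SIAM J. Discrete Math.}, 34:1493--1504, 2020. arXiv:1902.05903.

\bibitem{Sh} J. B. Shearer. A note on the independence number of triangle-free graphs. {\it Discrete Math.}, 46:83--87, 1983.

\bibitem{VW} J. Verstra\"ete and C. Wilson. Independent sets in hypergraphs. {\it Random Structures Algorithms}, 68, 2026. arXiv:2409.19908.

\bibitem{YZ} J. Yu and J. Zhang. Random independent sets in triangle-free and linear Berge-$C_4$-free hypergraphs. arXiv:2610.06499, 2026.

\end{thebibliography}
}
\end{document}
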